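\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\F{{\mathbb F}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\m{{\mathfrak m}}
\def\aa{{\mathfrak a}}
\def\Hom{{\mathrm{Hom}}}
\def\Ver{{\mathrm{Ver}}}

\title{Euler derivations and the modular isomorphism problem for groups of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite group of exponent $p$ and nilpotency class at most $p$ is determined by its group algebra over any field of characteristic $p$. This applies to all finite metabelian groups of prime exponent. The Euler derivations of a Galois covering locate the Frattini quotient of the group inside a quotient of the algebra, and a descent argument then recovers the group. Over the prime field, we show that the group algebra of an arbitrary finite $p$-group $G$ determines the quotient of $G$ by its $(p+1)$-st dimension subgroup.
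\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p$ and let $G$ be a finite $p$-group. The modular isomorphism problem asks whether the $k$-algebra $kG$ determines $G$. Our aim is to show that it does, for every $k$, when $G$ has exponent $p$ and nilpotency class at most $p$. This settles the problem for metabelian groups of exponent $p$, for groups of exponent $3$, and for groups of exponent $p$ and order at most $p^{p+1}$.

The problem goes back to the 1950s, see the survey \cite{ma}. D. Garc\'\i a-Lucas, L. Margolis and \'A. del R\'\i o \cite{gmr} found counterexamples for $p=2$, and none is known for odd $p$. Many of the positive results concern the dimension subgroups $D_n(G)$. I.B.S. Passi and S.K. Sehgal \cite{ps} proved that $\F_pG$ determines $G/D_3(G)$, and M. Hertweck \cite{he} obtained $G/D_4(G)$ for odd $p$. We prove that $\F_pG$ determines $G/D_{p+1}(G)$. For $p=2$ and $p=3$ these are the theorems just quoted, while for $p\geq5$ the statement goes beyond them. Other results in class two and three are due to R. Sandling \cite{sa} and to L. Margolis and M. Stanojkovski \cite{mst}. Recently D. Tuzzolo \cite{tu} has used the Lazard Lie algebra of a group of exponent $p$ and class at most $p-2$ in order to compare the automorphisms of the group with those of its group algebra.

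Much less is known when $k$ is not the prime field, see \cite{gr,msa}. To our knowledge the problem was open over such fields even for groups of exponent $p$ and class two. The difficulty is that the first radical quotients of $kG$ only remember a Lie algebra over $k$, and different groups may provide different $\F_p$-forms of this Lie algebra (Example \ref{forms}). One needs an invariant of the whole algebra which singles out the right form.

We find this invariant by means of an idea from the work of C. Cibils, M.J. Redondo and A. Solotar on the fundamental group of a linear category \cite{crs}. There a Galois covering is translated into a connected grading, and the additive characters of its group are translated into Euler derivations. Derivations depend only on the algebra, so they can be used to compare gradings of different origins; see also \cite{fgm,br}. We apply this to the grading of $kG$ by the Frattini quotient $V_G$ of $G$. If $G$ has exponent $p$ and no abelian direct factor, it turns out that the Euler derivations are the only derivations of $kV_G$ which come from $kG$. Their common eigenvectors give back the group $V_G$.

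The second half of the proof owes much to R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra \cite{cprw}, who proved that in characteristic zero a nilpotent Lie algebra is determined by its enveloping algebra. From them we borrow the method of correcting an isomorphism step by step, using the retraction onto Lie elements given by the Poincar\'e--Birkhoff--Witt theorem. We adapt it to presentations of groups in characteristic $p$. It remains valid in degree $p$, where symmetrization is no longer available, and it performs at the same time the descent from $k$ to $\F_p$.

In Section \ref{gradings} we recall the facts that we need about dimension subgroups and gradings, and we define rational isomorphisms. In Section \ref{euler} we compute derivations through the transfer, and we give conditions under which every isomorphism is rational. Section \ref{presentations} is devoted to presentations. In Section \ref{descent} we prove Theorem \ref{rational}, which produces an isomorphism of groups from a rational isomorphism of algebras. The main results, Theorems \ref{prime} and \ref{exponent}, are deduced in the last section, together with a result over arbitrary fields for certain groups of exponent $p^2$. The problem for arbitrary $p$-groups with $p$ odd remains open, and so does the case of exponent $p$ and class greater than $p$.

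\section{Dimension subgroups, gradings and coverings}\label{gradings}

Throughout, $k$ is a field of characteristic $p$ and $G$, $H$ are finite $p$-groups. We write $J$ for the augmentation ideal of the group algebra under consideration. For a finite $p$-group this is the radical, hence isomorphisms of $k$-algebras $kG\to kH$ preserve $J$ and the augmentation. The terms of the lower central series are denoted $\gamma_i$.

\begin{defi}
The $n$-th dimension subgroup of a group $F$ is $D_n(F)=F\cap(1+J^n)$, where $J$ is the augmentation ideal of $\F_pF$.
\end{defi}

We will use the following classical results of Jennings, Lazard and Quillen.

\begin{thm}\cite{je,la,qu}\label{jlq}
Let $F$ be a group.
\begin{enumerate}
\item $D_n(F)=\prod_{ip^j\geq n}\gamma_i(F)^{p^j}$. Moreover $[D_n(F),F]\subset D_{n+1}(F)$ and $D_n(F)^p\subset D_{np}(F)$.
\item The sum $\bigoplus_n D_n(F)/D_{n+1}(F)$ is a restricted Lie algebra, and the maps $w\mapsto w-1$ identify its restricted enveloping algebra with $\bigoplus_nJ^n/J^{n+1}$.
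\end{enumerate}
\end{thm}

In particular a surjective group morphism maps $D_n$ onto $D_n$, and
\[D_{p+1}(G)=\gamma_{p+1}(G)\,\gamma_2(G)^p\,G^{p^2}.\]
The group $D_2(G)$ is the Frattini subgroup $\Phi(G)$. We put $V_G=G/\Phi(G)$ and we write $\bar g$ for the class of $g$. The map $\bar g\mapsto (g-1)+J^2$ identifies $k\otimes_{\F_p}V_G$ with $J/J^2$.

\begin{defi}
An isomorphism of $k$-algebras $kG\to kH$, or $kG/J^{p+1}\to kH/J^{p+1}$, is \emph{rational} if the induced map $k\otimes V_G\to k\otimes V_H$ sends $V_G$ onto $V_H$.
\end{defi}

\begin{rem}\label{automatic}
If $k=\F_p$, every isomorphism is rational.
\end{rem}

Consider $kG$ as a $k$-category with one object. It is graded by $V_G$, the component of degree $v$ being spanned by the elements $g$ with $\bar g=v$. This grading is connected since each component contains a unit. Hence it corresponds to a Galois covering with group $V_G$, namely the smash product, see \cite{cm,crs}. We will only use the covering through its Euler derivations, defined as in the last section of \cite{crs}.

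\begin{defi}
Let $\lambda\in\Hom(G,k^+)=\Hom(V_G,k^+)$. The \emph{Euler derivation} $\Delta\lambda$ of $kG$ is given by $\Delta\lambda(g)=\lambda(g)g$ for $g\in G$.
\end{defi}

The same definition applies to the group $V_G$. The next lemma shows that the quotient $kV_G$ of $kG$ does not depend on the group basis.

\begin{lem}\label{ideal}
Let $\aa$ be the ideal of $kG$ generated by the commutators $ab-ba$ and by the $p$-th powers of the elements of $J$. Then $\aa\subset J^2$, the quotient $kG/\aa$ is $kV_G$, and every derivation of $kG$ preserves $\aa$.
\end{lem}
\begin{proof}
The inclusion is clear. The quotient by the ideal generated by the commutators is $k[G/\gamma_2(G)]$. In this algebra $\left(\sum c_g(g-1)\right)^p=\sum c_g^p(g^p-1)$, which gives the second assertion. A derivation $\partial$ preserves the ideal generated by the commutators, and modulo this ideal $\partial(a^p)=pa^{p-1}\partial(a)=0$.
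\end{proof}

Consequently an isomorphism $f:kG\to kH$ induces an isomorphism $\bar f:kV_G\to kV_H$, and a derivation $\partial$ of $kG$ induces a derivation $\bar\partial$ of $kV_G$. Note that $\Delta\lambda$ induces the Euler derivation of $kV_G$ attached to $\lambda$.

\begin{pro}\label{criterion}
Suppose that $\bar\partial$ is an Euler derivation of $kV_G$ for every derivation $\partial$ of $kG$. Then every isomorphism $f:kG\to kH$ is rational.
\end{pro}
\begin{proof}
Let $v\in V_G$ and $\mu\in\Hom(V_H,k^+)$. By hypothesis the derivation $f^{-1}(\Delta\mu) f$ of $kG$ induces an Euler derivation of $kV_G$, and $v$ is an eigenvector for it. Hence $\bar f(v)$ is a common eigenvector of all the Euler derivations of $kV_H$. Since the characters $\mu$ separate the elements of $V_H$, we obtain that $\bar f(v)$ is a scalar multiple of an element of $V_H$. The scalar is $1$ because $\bar f$ preserves the augmentation. So the isomorphism $\bar f$ maps $V_G$ onto $V_H$. As $\aa\subset J^2$, the maps $f$ and $\bar f$ induce the same map on $J/J^2$.
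\end{proof}

\section{Euler derivations and the transfer}\label{euler}

In this section we find groups which satisfy the hypothesis of Proposition \ref{criterion}. The derivations of $kG$ decompose according to the conjugacy classes of $G$, as in \cite[Theorem 2.11.2]{be}, and we will see that the contribution of a class to $kV_G$ is a transfer.

Recall from \cite[IV.1]{hu} that the transfer to a subgroup $C$ is a group morphism $\Ver_C:G\to C/\gamma_2(C)$ which is computed as follows. If the orbits of $\langle g\rangle$ on $G/C$ have representatives $t_lC$ and lengths $n_l$, then $\Ver_C(g)$ is the class of $\prod_l t_l^{-1}g^{n_l}t_l$. If $C\subset M\subset G$, then $\Ver_C$ is the transfer from $G$ to $M$ followed by the transfer from $M$ to $C$.

The next lemma is the usual description of the corestriction in degree one. We write $g\cdot y=gyg^{-1}$.

\begin{lem}\label{cocycle}
Let $X$ be the conjugacy class of an element $x\in G$ and let $C=C_G(x)$. Let $c:G\times X\to k$ be a map such that
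\begin{equation}\label{coc}
c(gh,y)=c(g,y)+c(h,g^{-1}\cdot y).
\end{equation}
Then $\chi=c(-,x)$ is a group morphism $C\to k^+$, and $\sum_{y\in X}c(g,y)=\chi(\Ver_C(g))$ for each $g\in G$.
\end{lem}
\begin{proof}
The first assertion is immediate. For $t\in G$ and $h\in C$, we expand $c(th,t\cdot x)$ using both factorizations $th=(tht^{-1})t$, and we obtain $c(tht^{-1},t\cdot x)=\chi(h)$. Now identify $X$ with $G/C$. By (\ref{coc}), the sum of the values $c(g,y)$ over the $\langle g\rangle$-orbit of $t_l\cdot x$ is
\[c(g^{n_l},t_l\cdot x)=\chi(t_l^{-1}g^{n_l}t_l).\]
It remains to add over the orbits.
\end{proof}

\begin{defi}
The group $G$ has \emph{trivial transfers} if $\Ver_{C_G(x)}$ is trivial for each non central element $x$.
\end{defi}

\begin{lem}\label{transfers}
The group $G$ has trivial transfers in each of the following cases.
\begin{enumerate}
\item $G$ has exponent $p$.
\item $D_{p+1}(G)=1$ and $G$ has no conjugacy class of size $p$.
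\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be the centralizer of a non central element, and let $M$ be a maximal subgroup containing $C$. It is normal of index $p$, so $\Ver_M(g)$ is the class of $g^p$ for each $g\notin M$. These elements $g$ generate $G$. In the first case $\Ver_M$ is thus trivial, and so is $\Ver_C$.

In the second case $g^p\in D_p(G)$ is central and $g^{p^2}=1$, by Theorem \ref{jlq}. The transfer from $M$ to $C$ sends a central element to its $[M:C]$-th power. This index is divisible by $p$ since $[G:C]\neq p$. Hence $\Ver_C(g)=1$ for all $g\notin M$.
\end{proof}

\begin{thm}\label{rigid}
Suppose that $G$ has trivial transfers and that $Z(G)\subset\Phi(G)$. Then every derivation of $kG$ induces an Euler derivation of $kV_G$. Consequently every isomorphism $kG\to kH$ is rational.
\end{thm}
\begin{proof}
Let $\partial$ be a derivation and write $\partial(g)=\sum_{y\in G}c(g,y)\,yg$. The Leibniz rule is equivalent to (\ref{coc}). For a conjugacy class $X$ put $\lambda_X(g)=\sum_{y\in X}c(g,y)$. By Lemma \ref{cocycle} this is an additive character of $G$, which is zero unless $X$ consists of a central element. All the elements of $X$ have the same image $v_X$ in $V_G$, therefore
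\[\bar\partial(\bar g)=\sum_X\lambda_X(g)\,v_X\,\bar g.\]
If $X$ is central then $v_X=1$. So $\bar\partial$ is the Euler derivation attached to $\sum_X\lambda_X$, and Proposition \ref{criterion} applies.
\end{proof}

The hypothesis on the centre cannot be omitted: if $G$ is cyclic of order $p$ and $k\neq\F_p$, the automorphisms $g-1\mapsto t(g-1)$ with $t\in k\setminus\F_p$ are not rational. For groups of exponent $p$ it is enough to remove an abelian direct factor. This is a special case of a known reduction, see \cite{mss}, and we include a proof.

\begin{lem}\label{factor}
Suppose that $Z(G)$ is elementary abelian and that $kG\simeq kH$. Then there are decompositions $G=G_0\times A$ and $H=H_0\times B$, where $A$ and $B$ are isomorphic elementary abelian groups, $Z(G_0)\subset\Phi(G_0)$ and $kG_0\simeq kH_0$.
\end{lem}
\begin{proof}
Let $f:kG\to kH$ be an isomorphism. The sum of the elements of a non central conjugacy class belongs to the linear span $[kG,kG]$ of the commutators, since the size of the class is divisible by $p$. Let $z\in Z(H)$ and write $f^{-1}(z)=a+b$, where $a\in kZ(G)$ and $b\in[kG,kG]$ is central. Then $a$ has augmentation $1$, so $a^p=1$. Moreover $b^p\in[kG,kG]$, because this space is stable under multiplication by central elements. Hence $z^p-1\in[kH,kH]$. The coefficient of $1$ in an element of $[kH,kH]$ is zero, therefore $z^p=1$. So $Z(H)$ is elementary abelian as well.

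Let $A$ be a complement of $Z(G)\cap\Phi(G)$ in $Z(G)$. It embeds in $V_G$. Let $G_0$ be the preimage of a complement of $A$ in $V_G$. Then $G=G_0\times A$ and $Z(G_0)\subset\Phi(G)=\Phi(G_0)$. Decompose $H=H_0\times B$ in the same way. As $[kG,kG]\subset J^2$, the image in $J/J^2$ of the set of central elements of $J$ is $k\otimes A$. Therefore $f$ maps $k\otimes A$ onto $k\otimes B$, and $|A|=|B|$. It follows that the composition
\[kG_0\longrightarrow kG\stackrel{f}{\longrightarrow}kH\longrightarrow kH_0\]
of the inclusion, $f$ and the projection is surjective on $J/J^2$. So it is surjective, and it is an isomorphism since $|G_0|=|H_0|$.
\end{proof}

\section{Presentations and Lie elements}\label{presentations}

We now study the algebra $\F_pG/J^{p+1}$ by generators and relations. We show that its relations can be chosen among the restricted Lie elements, and we construct a retraction onto those elements which is compatible with the relations.

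Fix an integer $d$. Let $T$ be the quotient of the free algebra $\F_p\langle\xi_1,\dots,\xi_d\rangle$ by the words of length greater than $p$. It is a graded algebra, and its radical $\m$ satisfies $\m^{p+1}=0$. We use the same letter $\m$ for the radical of $k\otimes T$. Let $\L$ be the Lie subalgebra of $T$ generated by the $\xi_i$, and let
\[\M=\L+\F_p\xi_1^p+\dots+\F_p\xi_d^p.\]
Note that $\xi_i^p\m=\m\xi_i^p=0$, hence $[\M,\M]\subset\L$. If $a$ is an element or an operator such that $a^p=0$, we put
\[\exp a=\sum_{j=0}^{p-1}\frac{a^j}{j!},\qquad \log(1+a)=\sum_{j=1}^{p-1}(-1)^{j+1}\frac{a^j}{j}.\]
We use the first formula for arbitrary elements $a\in\m$ as well.

Let $F$ be the free group on $x_1,\dots,x_d$ and let $\iota:F\to T^\times$ be given by $\iota(x_i)=\exp\xi_i$. Since $\iota(x_i)\equiv1+\xi_i$ modulo $\m^2$, this morphism identifies $\F_pF/J^{p+1}$ with $T$.

\begin{lem}\label{lazard}
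\begin{enumerate}
\item For each $x\in\L$ there exists $w\in F$ such that $\iota(w)\equiv\exp x$ modulo $\m^p$.
\item If $w\in F^p\gamma_2(F)$, then $\log\iota(w)\in\M\cap\m^2$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The terms of degree less than $p$ of the Baker--Campbell--Hausdorff series are $p$-integral. So $\exp\L$ is a group modulo $\m^p$, and it contains the image of $\iota(F)$. Let $x\in\L\cap\m^n$ with $n<p$. The leading terms of the commutators of weight $n$ in the $x_i$ span the component of degree $n$ of $\L$. Thus there is $w\in\gamma_n(F)$ such that $\iota(w)^{-1}\exp x\equiv\exp x'$ modulo $\m^p$, with $x'\in\L\cap\m^{n+1}$. We conclude by descending induction on $n$.

2. Suppose first that $w\in\gamma_2(F)$. Consider the analogues of $T$ over $\mathbb Z_{(p)}$ and over $\mathbb Q$, and let $W$ be the value of $w$ at the elements $\exp\xi_i$. It has coefficients in $\mathbb Z_{(p)}$. Over $\mathbb Q$, the full exponential of $\xi_i$ is obtained by multiplying $\exp\xi_i$ by the central unit $1+\xi_i^p/p!$. The exponent sums of $w$ are zero, so $W$ is also the value of $w$ at the full exponentials. Hence its logarithm is a Lie element over $\mathbb Q$. Since $W-1$ has no terms of degree less than two, $(W-1)^p=0$ and this logarithm has coefficients in $\mathbb Z_{(p)}$. The free Lie ring is a direct summand of the free associative ring as an abelian group (see \cite{re}). Therefore $\log W$ is a Lie element over $\mathbb Z_{(p)}$, and $\log\iota(w)\in\L\cap\m^2$.

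In general $w=x_1^{pa_1}\cdots x_d^{pa_d}w'$ with $w'\in\gamma_2(F)$. As $\iota(x_i^p)=1+\xi_i^p$, we get $\log\iota(w)=\sum a_i\xi_i^p+\log\iota(w')$.
\end{proof}

\begin{defi}
A \emph{minimal presentation} of $G$ is a surjective morphism $\alpha:F\to G$, where $d=\dim V_G$. We denote $\alpha_*:T\to\F_pG/J^{p+1}$ the surjection such that $\alpha_*\iota(w)=\alpha(w)+J^{p+1}$, and we put
\[I_\alpha=\ker\alpha_*,\qquad R_\alpha=I_\alpha\cap\M.\]
\end{defi}

The kernel of $\alpha$ is contained in $F^p\gamma_2(F)$, hence $I_\alpha\subset\m^2$. Moreover $[\L,R_\alpha]\subset R_\alpha$.

\begin{rem}\label{recover}
The image of $\iota(F)$ in $T/I_\alpha$ is isomorphic to $G/D_{p+1}(G)$, by definition of the dimension subgroups. Thus the ideal $I_\alpha$ determines this group.
\end{rem}

\begin{lem}\label{strict}
For each $j$, the space $I_\alpha\cap\m^j$ is spanned by the products $aub$ where $a\in\m^l$, $u\in R_\alpha\cap\m^i$, $b\in\m^{l'}$ and $l+i+l'\geq j$. In particular $R_\alpha$ generates $I_\alpha$.
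\end{lem}
\begin{proof}
By Theorem \ref{jlq}, $\alpha$ induces a surjection between the restricted Lie algebras of $F$ and $G$. Since $\alpha$ maps $D_{i+1}(F)$ onto $D_{i+1}(G)$, the kernel in degree $i$ consists of the classes of the elements $r\in\ker\alpha\cap D_i(F)$. These classes generate the kernel of the surjection between the restricted enveloping algebras. Hence each element of $I_\alpha\cap\m^j$ is congruent modulo $\m^{j+1}$ to a sum of products $a(\iota(r)-1)b$, with $r$ as above, $a\in\m^l$, $b\in\m^{l'}$ and $l+i+l'=j$. We may replace $\iota(r)-1$ by $u=\log\iota(r)$, which has the same leading term and belongs to $R_\alpha\cap\m^i$ by Lemma \ref{lazard}. The result follows by descending induction on $j$.
\end{proof}

\begin{pro}\label{retraction}
There is an $\F_p$-linear map $s:k\otimes T\to\M$ with the following properties.
\begin{enumerate}
\item $s$ is the identity on $\M$, and $s(\m^j)\subset\m^j$ for all $j$.
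\item $s([x,a])=[x,s(a)]$ for $x\in\L$ and $a\in k\otimes T$.
\item $s(k\otimes I_\alpha)\subset R_\alpha$ for each minimal presentation $\alpha$ defined on $F$.
\end{enumerate}
\end{pro}
\begin{proof}
It is enough to construct $s$ on $T$: we then take its tensor product with an $\F_p$-linear map $k\to\F_p$ sending $1$ to $1$.

For $j<p$, let $S^j$ be the span of the symmetrized products of $j$ elements of $\L$. Let $C$ be the span of the words $\xi_{i_1}\cdots\xi_{i_p}$ with $i_1\leq\dots\leq i_p$. The free algebra is the enveloping algebra of the free Lie algebra. In degrees at most $p$, its Poincar\'e--Birkhoff--Witt basis consists of the words just described and of products of fewer than $p$ Lie elements. The latter can be symmetrized, so there is a decomposition into graded subspaces
\[T=S^0\oplus S^1\oplus\dots\oplus S^{p-1}\oplus C,\qquad S^1=\L.\]
Let $s$ be the identity on $\L$ and on the words $\xi_i^p$, and zero on the other $S^j$ and on the other words which span $C$. The first property is clear. The second one holds since $[x,S^j]\subset S^j$ and $[x,\m^p]=0$.

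Let $P_l$ be the span of the products of $l+1$ factors, one of them in $R_\alpha$ and the others in $\L$. By Lemma \ref{strict} we have $I_\alpha=\sum_lP_l$. We show that $s(P_l)\subset R_\alpha$ by induction on $l$, the case $l=0$ being clear. Let $l\geq1$. As $P_l\subset\m^{l+2}$, we may assume that $l+1<p$. Permuting the factors of a product modifies it by an element of $P_{l-1}$, since $[\L,\L]\subset\L$ and $[\L,R_\alpha]\subset R_\alpha$. So the product is congruent modulo $P_{l-1}$ to its symmetrization. The symmetrization does not change if we replace the factor in $R_\alpha$ by its component in $\L$, because $\xi_i^p$ annihilates $\m$. Hence it belongs to $S^{l+1}$, where $s$ vanishes.
\end{proof}

\section{Rational isomorphisms and descent}\label{descent}

Our next goal is to replace an isomorphism of algebras by a change of generators of the free group. We begin with some facts on the automorphisms of $k\otimes T$.

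\begin{defi}
A $k$-linear derivation $\delta$ of $k\otimes T$ is \emph{positive} if $\delta(\m)\subset\m^2$. A $k$-algebra automorphism $\theta$ is \emph{unipotent} if $(\theta-1)(\m)\subset\m^2$. We use the same terms for $T$.
\end{defi}

In this situation $\delta$ and $\theta-1$ map $\m^j$ to $\m^{j+1}$, and their $p$-th powers are zero.

\begin{lem}\label{explog}
The maps $\exp$ and $\log$ are inverse bijections between positive derivations and unipotent automorphisms.
\end{lem}
\begin{proof}
Let $\delta$ be a linear operator which kills $1$ and maps each $\m^j$ to $\m^{j+1}$. For $a,b\in\m$ we have $\delta^i(a)\delta^j(b)=0$ as soon as $i+j\geq p-1$. If $\delta$ is a derivation, the Leibniz formula then shows that $\exp\delta$ is multiplicative. Conversely suppose that $\theta=\exp\delta$ is multiplicative. Then $\theta^n=\exp(n\delta)$, hence
\[\exp(n\delta)(ab)=\exp(n\delta)(a)\,\exp(n\delta)(b)\]
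for all $n\in\F_p$. Both sides are polynomials in $n$ of degree less than $p$. Comparing the coefficients of $n$, we find that $\delta$ is a derivation.
\end{proof}

For a positive derivation $\delta$ of $k\otimes T$, let $\delta^\flat$ be the positive derivation of $T$ defined by $\delta^\flat(\xi_i)=s(\delta(\xi_i))$.

\begin{lem}\label{flat}
Let $\delta$ be a positive derivation of $k\otimes T$ and let $\varphi=\exp\delta^\flat$.
\begin{enumerate}
\item $s(\delta(u))=\delta^\flat(u)$ for all $u\in\M$.
\item If $\beta:F\to H$ is a minimal presentation, there is a minimal presentation $\beta':F\to H$ such that $\varphi^{-1}(I_\beta)=I_{\beta'}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The equality holds for $u=\xi_i$, and both sides vanish for $u=\xi_i^p$. If it holds for $x,y\in\L$, then by Proposition \ref{retraction}
\[s(\delta[x,y])=s([\delta x,y]+[x,\delta y])=[\delta^\flat x,y]+[x,\delta^\flat y]=\delta^\flat[x,y].\]

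2. The first part shows that $\delta^\flat$ preserves $\M$. So $\varphi(\xi_i)$ is congruent modulo $\m^p$ to an element of $\L$. By Lemma \ref{lazard} there are $w_i\in F$ such that
\[\iota(w_i)\equiv\exp\varphi(\xi_i)=\varphi(\iota(x_i))\pmod{\m^p}.\]
Let $\tau$ be the endomorphism of $F$ given by $\tau(x_i)=w_i$, and let $\tau_*$ be the endomorphism of $T$ such that $\tau_*\iota=\iota\tau$. Then $\tau_*$ and $\varphi$ agree modulo $\m^p$. It follows that $\tau_*$ is a unipotent automorphism, and that $\tau_*$ and $\varphi$ coincide on $\m^2$. Moreover $w_i\equiv x_i$ modulo $F^p\gamma_2(F)$, so $\beta'=\beta\tau$ is a minimal presentation of $H$. Finally $\beta'_*=\beta_*\tau_*$ and $I_\beta\subset\m^2$, therefore $I_{\beta'}=\tau_*^{-1}(I_\beta)=\varphi^{-1}(I_\beta)$.
\end{proof}

Fix a minimal presentation $\alpha:F\to G$. Put $K=k\otimes I_\alpha$ and $K_j=K\cap\m^j$. The following spaces measure how far an operator is from preserving $K$.

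\begin{defi}
For $e\geq1$, let $\N_e$ be the space of $k$-linear endomorphisms $\nu$ of $\m$ such that, for all $j\geq1$,
\[\nu(\m^j)\subset\m^{j+1}\qquad\mbox{and}\qquad\nu(K_j)\subset K+\m^{j+e}.\]
\end{defi}

If $\nu\in\N_e$, then in fact $\nu(K_j)\subset K_{j+1}+\m^{j+e}$. We infer that
\begin{equation}\label{square}
\N_e\,\N_e\subset\N_{e+1}\subset\N_e.
\end{equation}
In particular, for a positive derivation $\delta$, we have $\delta\in\N_e$ if and only if $\exp\delta-1\in\N_e$. In that case these two operators are congruent modulo $\N_{e+1}$.

\begin{pro}\label{step}
Let $\beta:F\to H$ be a minimal presentation. Let $\theta$ be a unipotent automorphism of $k\otimes T$ such that $\theta(K)=k\otimes I_\beta$ and $\theta-1\in\N_e$. Then $\delta=\log\theta$ satisfies $\delta-\delta^\flat\in\N_{e+1}$.
\end{pro}
\begin{proof}
Put $K'=k\otimes I_\beta$. If $a\in K_j$, then
\[a=\theta(a)-(\theta-1)(a)\in K'+K_{j+1}+\m^{j+e}.\]
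By descending induction on $j$ we obtain $K_j\subset K'+\m^{j+e}$.

Let $u\in R_\alpha\cap\m^j$. We have just seen that $u\in K'+\m^{j+e}$. Applying $s$ and using Proposition \ref{retraction}, we get
\[u=u'+w\qquad\mbox{with } u'\in R_\beta,\quad w\in\M\cap\m^{j+e}.\]
The element $\theta(u)-u'=(\theta-1)(u)+w$ belongs to $K'\cap\m^{j+1}$. This intersection is $\theta(K_{j+1})$, which is contained in $K+\m^{j+e+1}$. Since $\delta\equiv\theta-1$ modulo $\N_{e+1}$, it follows that
\[\delta(u)+w\in K+\m^{j+e+1}.\]
We apply $s$ once more. By Lemma \ref{flat} and Proposition \ref{retraction},
\[\delta^\flat(u)+w\in R_\alpha+\m^{j+e+1}.\]
Hence the derivation $\eta=\delta-\delta^\flat$ satisfies $\eta(u)\in K+\m^{j+e+1}$.

For $a,b\in T$ we have $\eta(aub)\equiv a\eta(u)b$ modulo $K$. So Lemma \ref{strict} gives $\eta(K_j)\subset K+\m^{j+e+1}$ for all $j$.
\end{proof}

We can now prove the descent theorem.

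\begin{thm}\label{rational}
If there is a rational isomorphism $f:kG/J^{p+1}\to kH/J^{p+1}$, then $G/D_{p+1}(G)\simeq H/D_{p+1}(H)$.
\end{thm}
\begin{proof}
Let $\alpha:F\to G$ be a minimal presentation. Since $f$ is rational, there are elements $h_i\in H$ such that $f(\alpha(x_i))\equiv h_i$ modulo $J^2$, and $\beta(x_i)=h_i$ defines a minimal presentation of $H$. We extend $\alpha_*$ and $\beta_*$ to $k\otimes T$. Then $f\alpha_*(\xi_i)=\beta_*(\xi_i+m_i)$ for some $m_i\in\m^2$. The unipotent automorphism given by $\theta(\xi_i)=\xi_i+m_i$ satisfies $\beta_*\theta=f\alpha_*$. Hence $\theta(K)=k\otimes I_\beta$, and $\theta-1\in\N_1$.

Suppose that for some $e$ we have a pair $(\theta,\beta)$ as in Proposition \ref{step}. Let $\delta=\log\theta$ and $\varphi=\exp\delta^\flat$. We have $\delta\in\N_e$ and $\delta-\delta^\flat\in\N_{e+1}$, hence $\delta^\flat\in\N_e$. Using (\ref{square}),
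\[\varphi^{-1}\theta-1\equiv(\varphi^{-1}-1)+(\theta-1)\equiv-\delta^\flat+\delta\equiv0\pmod{\N_{e+1}}.\]
By Lemma \ref{flat}, $\varphi^{-1}\theta(K)=k\otimes I_{\beta'}$ for a minimal presentation $\beta'$ of $H$. So the pair $(\varphi^{-1}\theta,\beta')$ satisfies the hypotheses of Proposition \ref{step} with $e+1$ in place of $e$.

By induction we reach a pair $(\theta,\beta)$ with $\theta-1\in\N_p$. Since $\m^{p+1}=0$, this means that $\theta(K)\subset K$. Comparing dimensions we get $k\otimes I_\beta=\theta(K)=K$. Thus $I_\beta=I_\alpha$, and we conclude by Remark \ref{recover}.
\end{proof}

The hypothesis that $f$ is rational is needed, as the next example shows.

\begin{exa}\label{forms}
Let $p$ be odd and suppose that $k$ contains $\F_{p^2}$. Let $U(\F)$ be the group of upper unitriangular $3\times3$ matrices over a field $\F$, and consider
\[G=U(\F_{p^2}),\qquad H=U(\F_p)\times U(\F_p).\]
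Both groups have exponent $p$ and class two. They are not isomorphic, since only $H$ has a conjugacy class of size $p$. In both cases, taking logarithms of the defining relations shows that the ideal of relations is generated by the $\xi_i^p$, by $\L\cap\m^3$, and by the kernel of the commutator map $\Lambda^2V\to\gamma_2$, viewed in the component of degree two of $\L$. By Jacobson's formula, the $k$-span of the generators of the first two kinds is stable under linear substitutions of the $\xi_i$. The two commutator maps become isomorphic over $k$, because $k\otimes_{\F_p}\F_{p^2}\simeq k\times k$. Hence $kG/J^{p+1}\simeq kH/J^{p+1}$.
\end{exa}

\section{Groups determined by their group algebras}

We first consider the prime field. Here Remark \ref{automatic} and Theorem \ref{rational} give at once the following result.

\begin{thm}\label{prime}
Let $G$ and $H$ be finite $p$-groups such that $\F_pG/J^{p+1}\simeq\F_pH/J^{p+1}$, for instance such that $\F_pG\simeq\F_pH$. Then
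\[G/D_{p+1}(G)\simeq H/D_{p+1}(H).\]
\end{thm}

\begin{cor}
If $D_{p+1}(G)=1$ and $\F_pG\simeq\F_pH$, then $G\simeq H$.
\end{cor}
\begin{proof}
By the theorem $G$ is a quotient of $H$, and both groups have the same order.
\end{proof}

Example \ref{forms} shows that over a larger field the quotient $kG/J^{p+1}$ no longer suffices. The Euler derivations provide the missing information.

\begin{thm}\label{exponent}
Let $k$ be any field of characteristic $p$. Let $G$ be a finite group of exponent $p$ and let $H$ be a group such that $kG\simeq kH$. Then
\[G/\gamma_{p+1}(G)\simeq H/D_{p+1}(H).\]
If $G$ has nilpotency class at most $p$, then $G\simeq H$.
\end{thm}
\begin{proof}
The group $H$ has the same order as $G$, so it is a finite $p$-group. Write $G=G_0\times A$ and $H=H_0\times B$ as in Lemma \ref{factor}. The group $G_0$ has trivial transfers by Lemma \ref{transfers}, and $Z(G_0)\subset\Phi(G_0)$. By Theorem \ref{rigid} any isomorphism $kG_0\to kH_0$ is rational, so Theorem \ref{rational} gives $G_0/D_{p+1}(G_0)\simeq H_0/D_{p+1}(H_0)$. Now $A$ and $B$ are isomorphic and elementary abelian, hence $G/D_{p+1}(G)\simeq H/D_{p+1}(H)$. As $G$ has exponent $p$, we have $D_{p+1}(G)=\gamma_{p+1}(G)$. If this subgroup is trivial, then $G$ is a quotient of $H$ of the same order.
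\end{proof}

\begin{cor}
The following finite groups are determined by their group algebra over any field of characteristic $p$.
\begin{enumerate}
\item Metabelian groups of exponent $p$, in particular those of class two.
\item Groups of exponent $3$, for $p=3$.
\item Groups of exponent $p$ and order at most $p^{p+1}$.
\end{enumerate}
\end{cor}
\begin{proof}
All of them have class at most $p$. In the first case this is a theorem of H. Meier-Wunderli \cite{mw}, and in the second one it is due to F. Levi and B.L. van der Waerden, see \cite[III.6]{hu}. The third case is clear.
\end{proof}

Finally, the same argument applies to a family of groups which may have exponent $p^2$.

\begin{thm}
Let $k$ be any field of characteristic $p$. Let $G$ be a finite $p$-group such that $D_{p+1}(G)=1$ and $Z(G)\subset\Phi(G)$, and which has no conjugacy class of size $p$. If $kG\simeq kH$, then $G\simeq H$.
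\end{thm}
\begin{proof}
The group $G$ has trivial transfers by Lemma \ref{transfers}, so the isomorphism is rational by Theorem \ref{rigid}. Theorem \ref{rational} shows that $G$ is a quotient of $H$, and the orders are equal.
\end{proof}

Note that the first two hypotheses hold whenever $Z(G)=\Phi(G)$ is elementary abelian. The prime $2$ is allowed here, although the counterexamples of \cite{gmr} show that some restriction on the group is unavoidable in that characteristic.

\end{document}
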